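\documentclass[a4paper,11pt]{article}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathscr D}
\newcommand{\mfD}{\mathfrak D}
\newcommand{\sfD}{\mathsf D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calR}{\mathcal R}
\newcommand{\bfM}{\mathbf M}
\newcommand{\olM}{\overline M}
\newcommand{\pl}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\STEP}[1]{\smallskip\noindent\underline{\itshape Step #1}}

\begin{document}
\title{EDP-convergence to a membrane\\ without concavity assumptions}
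\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study one-dimensional nonlinear diffusion through a thin layer of low
mobility. Frenzel and Mielke proved convergence of the gradient structures in
the sense of the energy-dissipation principle (EDP) when the dissipation
functional is convex. For the mobility $v^\beta$ and the energy density with
$E''(v)=v^{p-2}$, this means $\beta\in[0,1]$ and $2p+\beta\in[3,4]$. We prove
EDP-convergence for all $\beta\ge0$ and all $p\ge1$.

For general mobilities and energies we prove the liminf estimate and the chain
rule without any concavity. Recovery sequences are constructed under a
condition at density zero, which is void if $E'(0)=-\infty$. The membrane
potential is given by the convex hull of the stationary cell problem. The proof
also shows that, up to this convex hull, the additivity principle of Bodineau
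and Derrida holds for arbitrary transport coefficients.
\end{abstract}

\section{Introduction}

The diffusion equation
\begin{equation}\label{eq:PDE}
 \pl_tv=\pl_x\big(A(x)\,m(v)\,\pl_xE'(v)\big)\quad\text{in }\DD={]{-}1,1[}
\end{equation}
with no-flux boundary conditions is the gradient flow generated by
\[
 \calE(v)=\int_\DD E(v)\dd x\quad\text{and}\quad
 \calR^*(v,\xi)=\frac12\int_\DD A\,m(v)|\pl_x\xi|^2\dd x .
\]
The standard examples are the power laws
\begin{equation}\label{eq:power}
 m(v)=v^\beta,\qquad E''(v)=v^{p-2}.
\end{equation}
They include the $H^{-1}$ structure $\beta=0$ of \cite{Bre71}, the Wasserstein
structure $\beta=1$ of \cite{Ott01}, and the large-deviation structure $p=1$ of
\cite{FeG23,GeH25}.

A membrane is modeled by the coefficient $A=A_\eps$ which equals $A_-$ on
${]{-}1,0[}$, $b\eps$ on ${]0,\eps[}$, and $A_+$ on ${]\eps,1[}$, where
$A_\pm,b>0$. EDP-convergence \cite{LM17,DFM19} determines the limiting gradient
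structure from the $\Gamma$-limit of the functionals
\[
 \mfD_\eps(v)=\int_0^T\big(\calR_\eps(v,\dot v)
 +\calR_\eps^*(v,-\mathrm D\calE(v))\big)\dd t .
\]
For $\beta=p=1$ the limit was found formally in \cite{LM17}. Frenzel and Mielke
\cite{FrM26} gave the first proof. They showed that a flux $\kappa$ between the
traces $v_\pm$ contributes $b\,\olM(v_-,v_+,\kappa/b)$, where $\olM$ is the
value of a stationary cell problem. Their theorem assumes that $m$ and
$1/(m(E'')^2)$ are concave. For \eqref{eq:power} this is the parallelogram
\[
 \beta\in[0,1],\qquad 2p+\beta\in[3,4].
\]
It excludes, for instance, Otto's structure with $p=2$ and all convex
mobilities with $\beta>1$. They prove the liminf estimate when concavity holds
after a change of the dependent variable, and they conjecture that the limsup
estimate holds then as well \cite[Sec.\,2.5]{FrM26}. Their result on the
convergence of solutions assumes a chain rule for the limit system.

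Our main result is Theorem \ref{th:main}. It gives EDP-convergence for
\[
 \text{all }\beta\ge0\text{ and all }p\ge1,
\]
that is, whenever the energy in \eqref{eq:power} is superlinear. This proves
the conjecture for power laws. For general $m$ and $E$, the liminf estimate and
the chain rule need only a part of the growth assumptions of \cite{FrM26}. The
same is true for the limsup estimate if $E'(0)=-\infty$. If $E'(0)$ is finite,
we need an additional condition, and Section \ref{su:open} describes what is
left open. In general $\olM$ has to be replaced by its convex hull in $\kappa$.

The difficulty in the liminf estimate is that the profile in the layer may
oscillate on the time scale $\eps$. Whether this lowers the cost of a given
mean flux is a known question in macroscopic fluctuation theory. The additivity
principle of \cite{BoD04} postulates that stationary profiles are optimal.
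Bertini et al.\ \cite{BD06} showed that alternating between stationary profiles
produces the convex hull, and that on a ring travelling waves can do better
than stationary profiles. Between two reservoirs, sufficient conditions of
concavity type are given in \cite{BD06,ShA16}; see \cite{SDA17,BKL18} for
numerical and perturbative studies. We construct calibrations which show that
nothing beats the convex hull. To our knowledge this is new for general
coefficients.

For the limsup estimate we cannot use Jensen's inequality. We allow a small
source in the continuity equation during the construction. At the end we remove
it by solving a parabolic equation forward and then backward in time. Several
ideas here come from earlier work. Solving a controlled equation instead of
mollifying is familiar from large-deviation theory \cite{QRV99,FeG23}.
Truncation at well-chosen levels is used in \cite{FeG23}. The combination of a
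forward and a backward equation is inspired by \cite{Pie83}. For $p=1$ on the
torus, without a membrane, chain rules and recovery sequences for convex
mobilities are given in \cite{FeG23,GeH25,HMS26}.

Section \ref{se:main} contains the assumptions and the results. Section
\ref{se:apriori} provides the chain rule and compactness. The liminf and limsup
estimates are proved in Sections \ref{se:liminf} and \ref{se:limsup}. Section
\ref{se:cell}, which does not depend on Sections
\ref{se:apriori}--\ref{se:limsup}, treats the cell problem. The appendix
contains an extension lemma for traces that may vanish.

\section{The membrane problem and the main results}\label{se:main}

\subsection{Assumptions on $E$ and $m$}

Throughout, $m\in C({[0,\infty[})$ and
$E\in C({[0,\infty[})\cap C^2({]0,\infty[})$ satisfy $m>0$ and $E''>0$ on
${]0,\infty[}$. We normalize $E'(1)=0$ and set
\[
 H(r)=\int_1^r\sqrt m\,E''\dd s,\qquad G(r)=\int_1^r m\,E''\dd s .
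\]
Our standing assumption is
\begin{equation}\label{eq:A}
 H(r)\to\infty\ \text{ for }r\to\infty,\qquad
 m(r)\le C\big(1+H(r)^2\big)\ \text{ for }r\ge1 .
\end{equation}
It follows from the assumptions in \cite[Sec.\,2.3]{FrM26}. Since
$E''=H'/\sqrt m$, it implies $E'(r)\to\infty$. The value $H(0)=-\infty$ is
allowed.

For the recovery sequences we assume \emph{one} of the following conditions.
The function $\olM$ is defined in \eqref{eq:cell}.
\begin{itemize}
\item[(V1)] $E'(0)=-\infty$.
\item[(V2)] Near $r=0$, $m$ is nondecreasing and $H'$ is nonincreasing.
\item[(V3)] For some $\beta\ge0$ and $p>1$, the quotients $m(r)/r^\beta$ and
 $E''(r)/r^{p-2}$ have finite positive limits for $r\to0$, and $\olM$ is convex
 in $\kappa$.
\end{itemize}
Positive concave functions on ${]0,\infty[}$ are nondecreasing. Hence (V2)
holds under the hypotheses of the main theorem of \cite{FrM26}.

\subsection{The cell problem and the dissipation functionals}

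A \emph{profile} is a continuous function $u\ge0$ on a compact interval with
$H(u)\in H^1$. We use the conventions $0/0=0$ and $Q^2/0=\infty$ for $Q\ne0$.
For $a=(a_-,a_+)$ with $H(a_\pm)$ finite, let
\begin{equation}\label{eq:cell}
\begin{aligned}
 \bfM(u,Q)&=\int_0^1\Big(\frac{Q^2}{2m(u)}+\frac12|\pl_yH(u)|^2\Big)\dd y,\\
 \olM(a,\kappa)&=\inf\big\{\bfM(u,\kappa)\ \big|\ u\text{ is a profile},\
 u(0)=a_-,\ u(1)=a_+\big\}.
\end{aligned}
\end{equation}
We denote by $M(a,\cdot)$ the lower semicontinuous convex hull of
$\olM(a,\cdot)$. The following facts are proved in Section \ref{su:elem}.

\begin{lemma}\label{le:cell}
The following statements hold for $\olM$, and also for $M$.

(i) $\olM(a,\cdot)$ is even and nondecreasing in $|\kappa|$, and
$\olM(a,\lambda\kappa)\le\lambda^2\olM(a,\kappa)$ for $\lambda\ge1$. Moreover,
\[
 \olM(a,0)=\tfrac12\big(H(a_+)-H(a_-)\big)^2,\qquad
 \olM(a,\kappa)\ge\Big|\kappa\int_{a_-}^{a_+}E''\dd r\Big| .
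\]
If $E'(a_\pm)$ are finite, the last estimate is an equality for
$|\kappa|=|G(a_+)-G(a_-)|$.

(ii) Let $K\subset{[0,\infty[}$ be a compact interval on which $E'$ is bounded.
Then $\olM$ is finite and continuous on $K^2\times\R$. For $a,a'\in K^2$ with
$|a-a'|\to0$ we have, uniformly in $\kappa$,
\[
 1+\olM(a',\kappa)\le(1+o(1))\big(1+\olM(a,\kappa)\big).
\]
\end{lemma}

A \emph{curve} on a compact interval $\Lambda$ is a weakly continuous map
$u:[0,T]\to L^1(\Lambda)$ with $u\ge0$. A \emph{source} $S$ is the sum of an
$L^1$ function and finitely many terms $s(t)\delta_{x_0}$ with $s\in L^1(0,T)$.
For a flux $J\in L^1$, the equation $\pl_tu+\pl_xJ=S$ always means
\begin{equation}\label{eq:CE}
 \ddt\int_\Lambda\varphi u\dd x=\int_\Lambda J\varphi'\dd x
 +\int_\Lambda\varphi\dd S(t)\quad\text{for all Lipschitz }\varphi
 \text{ on }\Lambda .
\end{equation}
No boundary condition is imposed on $\varphi$, so $u$ and $S$ determine $J$.
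With $\DD_-={]{-}1,0[}$, $\DD_+={]0,1[}$, and the traces $v_\pm(t)=v(t,0^\pm)$
we define the actions
\begin{align*}
 \sfD_\eps(v,J)&=\int_0^T\!\!\int_\DD\Big(\frac{J^2}{2A_\eps m(v)}
  +\frac{A_\eps}2|\pl_xH(v)|^2\Big)\dd x\dd t,\\
 \sfD_0(v,J,\kappa)&=\sum_\pm\int_0^T\!\!\int_{\DD_\pm}\!
  \Big(\frac{J^2}{2A_\pm m(v)}+\frac{A_\pm}2|\pl_xH(v)|^2\Big)\dd x\dd t
  +\int_0^Tb\,M(v_-,v_+,\kappa/b)\dd t .
\end{align*}
Let $v$ be a curve in the set $\mathcal P(\DD)$ of probability densities with
$\pl_tv+\pl_xJ=0$. We set $\mfD_\eps(v)=\sfD_\eps(v,J)$. If in addition
$\kappa=\ddt\int_{\DD_+}v\dd x$ lies in $L^1(0,T)$, we set
$\mfD_0(v)=\sfD_0(v,J,\kappa)$. In all other cases the functionals are
$+\infty$.

\subsection{EDP-convergence and the effective kinetic relation}

\begin{theorem}[$\Gamma$-limit of $\mfD_\eps$]\label{th:main}
Assume \eqref{eq:A}.

(A) If $v_\eps\weak v$ in $L^1([0,T]\times\DD)$, then
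$\liminf_{\eps\to0}\mfD_\eps(v_\eps)\ge\mfD_0(v)$.

(B) Let $\mfD_0(v)<\infty$. Assume one of (V1), (V2), (V3), or assume
$\operatorname{ess\,inf}v>0$. Then there are curves $v_\eps$ in
$\mathcal P(\DD)$ with
\[
 v_\eps\to v\text{ in }L^1([0,T]\times\DD),\qquad
 \sup_{\eps,t}\calE(v_\eps(t))<\infty,\qquad \mfD_\eps(v_\eps)\to\mfD_0(v).
\]
\end{theorem}

The function $\mathbf R_{\rm mb}(a,\kappa)=M(a,\kappa)-M(a,0)$ is a dissipation
potential. If $E'(a_\pm)$ are finite, Lemma \ref{le:cell}(i) gives
\[
 M(a,\kappa)=\mathbf R_{\rm mb}(a,\kappa)
 +\mathbf R^*_{\rm mb}\big(a,E'(a_-)-E'(a_+)\big),
\]
as in \cite[Sec.\,6.3]{FrM26}. Otherwise the last term is understood as
$M(a,0)$. Thus $\mfD_0$ is the dissipation functional of $\calE$ and
\[
 \calR^*_{\rm eff}(v,\xi)=\sum_\pm\int_{\DD_\pm}\frac{A_\pm}2m(v)|\pl_x\xi|^2\dd x
 +b\,\mathbf R^*_{\rm mb}\big(v_-,v_+,\xi(0^+)-\xi(0^-)\big).
\]

\begin{corollary}[EDP-convergence]\label{co:EDP}
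Under \eqref{eq:A} and one of (V1)--(V3), the gradient systems
$(\mathcal P(\DD),\calE,\calR_\eps)$ EDP-converge to
$(\mathcal P(\DD),\calE,\calR_{\rm eff})$. This applies to the power laws
\eqref{eq:power} for all $\beta\ge0$ and $p\ge1$, and then $M=\olM$.
\end{corollary}

\begin{proof}
Only the last sentence needs a proof. Let $q=p-1+\beta/2$. If $q=0$, then $m=1$
and $H=\log$, so \eqref{eq:A} holds and $\olM$ is quadratic in $\kappa$. If
$q>0$, then \eqref{eq:A} follows from $\beta\le2q$. For $w=u^{2q}$ the integrand
of $\bfM$ is $\kappa^2/(2w^{\beta/(2q)})+|\pl_yw|^2/(8q^2w)$. It is jointly
convex, so $\olM$ is convex in $\kappa$. Finally, (V1) holds for $p=1$ and (V3)
holds for $p>1$.
\end{proof}

The convex hull cannot be omitted in general. Non-convex stationary costs are
known from \cite[Sec.\,6.3]{BD06} and \cite{BKL18}, and the following example
fits our assumptions.

\begin{example}
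Let $E''=1$ and let $m$ be nondecreasing with $m=1$ on $[0,2]$ and $m=2$ on
${[3,\infty[}$. Then \eqref{eq:A} and (V2) hold. Take $a=(1,1)$. A profile with
$\bfM(u,\kappa)<\kappa^2/2$ must exceed the level $2$. Its slope term is then
at least $2$, so $\int_0^1m(u)^{-1}\dd y<1-4/\kappa^2$. Such profiles exist for
large $\kappa$. Let $\kappa_c\ge2$ be the infimum of the positive $\kappa$ for
which they exist. Then $\olM(a,\kappa)=\kappa^2/2$ on $[0,\kappa_c]$, while
\[
 \olM(a,\kappa)\le\tfrac12\kappa_c^2
 +\tfrac12(1-4/\kappa_c^2)(\kappa^2-\kappa_c^2)\quad\text{for }\kappa>\kappa_c .
\]
Hence $\olM(a,\cdot)$ is not convex.
\end{example}

An \emph{EDB solution} for $\eps\ge0$ is a curve of finite energy such that,
for every $t$, the difference $\calE(v(0))-\calE(v(t))$ equals the functional
$\mfD_\eps$ taken over $[0,t]$. The next statement is the convergence result of
\cite[Sec.\,2.6]{FrM26}, now without the hypotheses of concavity and of a chain
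rule.

\begin{corollary}[Convergence of solutions]\label{co:sol}
Assume \eqref{eq:A}. Let $v_\eps$ be EDB solutions with $v_\eps(0)\weak v^0$ in
$L^1(\DD)$ and $\calE(v_\eps(0))\to\calE(v^0)<\infty$. Then there is an EDB
solution $v$ for $\eps=0$ with $v(0)=v^0$ such that, along a subsequence,
$v_\eps(t)\weak v(t)$ and $\calE(v_\eps(t))\to\calE(v(t))$ for all $t$.
\end{corollary}

\subsection{Calibrations and the additivity principle}

A function $\Phi(y,r)$ on $\Lambda\times{[0,\infty[}$ is \emph{admissible} if
it is Lipschitz and does not depend on $r$ for small $r$ and for large $r$. We
write $\widehat\Phi(y,r)=\int_0^r\Phi(y,s)\dd s$, and $\pl_y[\Phi(y,u)]$ is the
total derivative along a profile.

A \emph{calibration} consists of an admissible $\Phi$ on
$[0,1]\times{[0,\infty[}$ with $|\pl_r\Phi|\le E''$ and a bounded continuous
function $B$ on ${[0,\infty[}^2$ such that all profiles satisfy
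\begin{equation}\label{eq:cal}
 \frac12\int_0^1\Big(m(u)\big|\pl_y[\Phi(y,u)]\big|^2-|\pl_yH(u)|^2\Big)\dd y
 \le B(u(0),u(1)).
\end{equation}
By Young's inequality this implies, also for non-constant $Q$,
\begin{equation}\label{eq:cal2}
 \bfM(u,Q)\ge\int_0^1Q\,\pl_y[\Phi(y,u)]\dd y-B(u(0),u(1)).
\end{equation}
Along solutions of the continuity equation, the integral in \eqref{eq:cal2} is
a time derivative up to boundary terms. Therefore fast oscillations do not
affect its mean.

\begin{theorem}[Calibration formula]\label{th:cal}
Assume \eqref{eq:A}. For all $\kappa$ and all $a$ with $H(a_\pm)$ finite,
\[
 M(a,\kappa)=\sup\big\{\kappa\big(\Phi(1,a_+)-\Phi(0,a_-)\big)-B(a)\ \big|\
 (\Phi,B)\text{ is a calibration}\big\}.
\]
\end{theorem}

\begin{corollary}[Additivity principle]\label{co:add}
Let $m$ and $E''$ be arbitrary positive continuous functions on an open
interval, in which all profiles take their values; \eqref{eq:A} is not
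required. Let $u$ be Lipschitz and $Q$ bounded on $[0,T]\times[0,1]$, with
$\pl_tu+\pl_yQ=0$ in the interior and
\[
 u(t,0)=a_-,\qquad u(t,1)=a_+,\qquad
 \frac1T\int_0^TQ(t,y)\dd t=\kappa\ \text{ for all }y .
\]
Then $\frac1T\int_0^T\bfM(u,Q)\dd t\ge M(a,\kappa)$.
\end{corollary}

On these paths the rate functional $\iint(Q+\pl_yG(u))^2/(2m(u))$ equals
$\int_0^T\bfM\dd t+T\kappa(E'(a_+)-E'(a_-))$. So, without an external field,
regular paths cannot improve the upper bound of \cite{BD06} by the convex hull.
This covers the boundary-driven Kipnis--Marchioro--Presutti model, where
$\beta=2$ and $p=0$. In particular, the time-periodic instabilities reported in
\cite{SDA17} cannot lead below the convex hull.

\subsection{What remains open}\label{su:open}

One would like to have Theorem \ref{th:main}(B) for all curves under
\eqref{eq:A} alone. We prove this only if $E'(0)=-\infty$. If $E'(0)$ is
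finite, mass can cross a point of zero density at finite cost, and we use (V2)
or (V3) to handle this at the membrane.

The hypothesis of the conjecture in \cite{FrM26} makes $\olM$ convex. Hence the
conjecture remains open only if $E'(0)$ is finite and the coefficients near $0$
are neither monotone as in (V2) nor asymptotic to powers. Even then, Theorem
\ref{th:main} identifies the $\Gamma$-limit on all curves that are bounded away
from zero.

\section{Chain rule and a priori estimates}\label{se:apriori}

\subsection{Renormalization and the chain rule}

A \emph{triple} $(u,J,S)$ on $\Lambda$ is a solution of \eqref{eq:CE} with
$H(u)\in L^2(0,T;H^1(\Lambda))$ and $J^2/m(u)\in L^1$.

\begin{lemma}[Renormalization]\label{le:ren}
For every triple and every admissible $\Phi$, the function
$t\mapsto\int_\Lambda\widehat\Phi(x,u)\dd x$ is absolutely continuous with
\[
 \ddt\int_\Lambda\widehat\Phi(x,u)\dd x
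 =\int_\Lambda J\,\pl_x[\Phi(x,u)]\dd x+\int_\Lambda\Phi(x,u)\dd S(t).
\]
\end{lemma}

\begin{proof}
Take a uniform grid $(x_i)$ of mesh size $\ell$ with hat functions $\varphi_i$.
Set $u_i=\int\varphi_iu/\int\varphi_i$ and
$\Phi^\ell=\sum_i\Phi(x_i,u_i)\varphi_i$. By \eqref{eq:CE},
\begin{equation}\label{eq:disc}
 \ddt\sum_i\widehat\Phi(x_i,u_i)\int\varphi_i\dd x
 =\int J\,\pl_x\Phi^\ell\dd x+\int\Phi^\ell\dd S(t).
\end{equation}
For $\ell\to0$ the sum converges to $\int\widehat\Phi(x,u)\dd x$ for every $t$.

Fix a time at which $u$ is a profile and $J/\sqrt{m(u)}\in L^2$. Let $s_i$ and
$f_i$ be the $L^2$ norms of $\pl_xH(u)$ and $J/\sqrt{m(u)}$ on
$W_i=[x_{i-1},x_{i+2}]\cap\Lambda$. The numbers $u_i$ and $u_{i+1}$ are values
of $u$ on $W_i$, and $\Phi$ is bounded and Lipschitz with respect to $H(r)$.
Hence
\[
 \Delta_i:=|\Phi(x_i,u_{i+1})-\Phi(x_i,u_i)|\le C\min\{1,\ell^{1/2}s_i\}.
\]
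So $\Phi^\ell\to\Phi(\cdot,u)$ uniformly and weakly in $H^1$, and the
right-hand side of \eqref{eq:disc} converges for a.a.\ $t$.

If $\Delta_i\ne0$, then $\min_{W_i}u\le C$, and \eqref{eq:A} gives
$\sqrt{m(u)}\le C(1+\ell^{1/2}s_i)$ on $W_i$. Therefore
\[
 \frac{\Delta_i}\ell\int_{x_i}^{x_{i+1}}|J|\dd x
 \le C\Delta_if_i(\ell^{-1/2}+s_i)\le Cf_is_i .
\]
It follows that $|\int J\pl_x\Phi^\ell\dd x|\le
C\|J\|_{L^1}+C\|J/\sqrt{m(u)}\|_{L^2}\|\pl_xH(u)\|_{L^2}$. This bound is
integrable in time, and dominated convergence completes the proof.
\end{proof}

We define $J\pl_xE'(u)$ as $J\pl_xH(u)/\sqrt{m(u)}$ on $\{u>0\}$ and as $0$
elsewhere. Its modulus is bounded by the integrand of the action. For the
source of a triple we set
\[
 \|S\|=\int_0^T\!\!\int\dd|S(t)|\dd t,\qquad
 \|S\|_E=\int_0^T\!\!\int\big(1+|E'(u)|\big)\dd|S(t)|\dd t .
\]

\begin{proposition}[Chain rule]\label{pr:chain}
For a triple on $\overline\DD$ with $\|S\|_E<\infty$, the energy is absolutely
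continuous and
\begin{equation}\label{eq:chain}
 \ddt\calE(u)=\int_\DD J\pl_xE'(u)\dd x+\int E'(u)\dd S(t).
\end{equation}
If $\mfD_0(v)<\infty$, then $\calE(v)$ is absolutely continuous and
\[
 \ddt\calE(v)=\sum_\pm\int_{\DD_\pm}J\pl_xE'(v)\dd x
 +\kappa\int_{v_-}^{v_+}E''\dd r ,
\]
where the last term is $0$ if $\kappa=0$. In particular,
$|\calE(v(T))-\calE(v(0))|\le\mfD_0(v)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{le:ren} to $\Phi_n(r)=E'((r\vee\frac1n)\wedge n)$. The
functions $\int_1^r\Phi_n$ increase to $E(r)-E(1)$, and the energy is finite
whenever $u(t)$ is a profile. The right-hand sides converge in $L^1(0,T)$ by
dominated convergence. This proves \eqref{eq:chain}.

Let $\mfD_0(v)<\infty$. The oscillation of $H(v(t))$ over $\DD$ lies in
$L^2(0,T)$, and $\inf v(t)\le\frac12\le\sup v(t)$. Writing test functions as
$\varphi(0)+(\varphi-\varphi(0))$, we see that $(v,J,\pm\kappa\delta_0)$ is a
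triple on $\overline\DD_\pm$. We add the two identities for $\Phi_n$. The
boundary term $\kappa(\Phi_n(v_+)-\Phi_n(v_-))$ is dominated by
$bM(v_-,v_+,\kappa/b)$ by Lemma \ref{le:cell}(i), so we can again pass to the
limit.
\end{proof}

\subsection{Compactness and the limiting flux}

We use a simple compactness criterion of the type studied in \cite{RoS03}.

\begin{lemma}\label{le:comp}
Let $u_n$ be nonnegative functions such that $H(u_n)$ is bounded in
$L^2(0,T;H^1(\Lambda))$. Assume that $t\mapsto\int\varphi u_n\dd x$ is bounded
in $BV$ for each $\varphi\in C^1_c(\operatorname{int}\Lambda)$. Then a
subsequence of $u_n(t)$ converges in $C(\Lambda)$ for a.a.\ $t$.
\end{lemma}

\begin{proof}
By Helly's theorem we may assume that $\int\varphi u_n(t)\dd x$ converges for
all $t$ and all $\varphi$ in a countable dense set. The set
$\{u\mid\|H(u)\|_{H^1}\le N\}$ is compact in $C(\Lambda)$, so on this set these
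functionals generate the uniform structure of $C(\Lambda)$. It contains
$u_n(t)$ except for a set of times of measure $C/N^2$. Hence $(u_n)$ is a
Cauchy sequence in measure with values in $C(\Lambda)$.
\end{proof}

We stretch the layer as in \cite{LM17,FrM26}. Let $I_-=[-1,0]$, $I_0=[0,1]$,
$I_+=[1,2]$, and $I=[-1,2]$. Let $X_\eps$ map these three subintervals affinely
onto $[-1,0]$, $[0,\eps]$, and $[\eps,1]$. For $u_\eps=v_\eps\circ X_\eps$ and
$Q_\eps=J_\eps\circ X_\eps$ we have $X_\eps'\pl_tu_\eps+\pl_yQ_\eps=0$ and
\[
 \mfD_\eps(v_\eps)=\int_0^Tg_\eps\dd t,\qquad
 g_\eps=\int_I\Big(\frac{Q_\eps^2}{2\mathbb A_\eps m(u_\eps)}
 +\frac{\mathbb A_\eps}2|\pl_yH(u_\eps)|^2\Big)\dd y .
\]
Here $\mathbb A_\eps$ takes the values $A_-$, $b$, and $A_+/(1-\eps)$. Lemma
\ref{le:ren} becomes
\begin{equation}\label{eq:reneps}
 \ddt\int_IX'_\eps\widehat\Phi(y,u_\eps)\dd y
 =\int_IQ_\eps\,\pl_y[\Phi(y,u_\eps)]\dd y .
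\end{equation}
In the limit we identify $I_\pm$ with $\overline\DD_\pm$.

\begin{proposition}[Compactness]\label{pr:comp}
Let $\mfD_\eps(v_\eps)\le C$. Then $\sup_{\eps,t}\calE(v_\eps(t))<\infty$.
Along a subsequence there is a curve $v$ with $v_\eps(t)\weak v(t)$ in
$L^1(\DD)$ for all $t$, and on $I_\pm$ we have
\[
 u_\eps(t)\to v(t)\text{ uniformly for a.a.\ }t,\qquad
 \pl_yH(u_\eps)\weak\pl_yH(v)\ \text{ and }\
 \frac{Q_\eps}{\sqrt{m(u_\eps)}}\weak f\ \text{ in }L^2 .
\]
The flux of $v$ is $J=\sqrt{m(v)}f$, and $\kappa=\ddt\int_{\DD_+}v\dd x$ lies
in $L^1(0,T)$.
\end{proposition}

\begin{proof}
\STEP{1. Bounds.} For a.a.\ $t$ the profile $u_\eps(t)$ takes the value $1/2$.
Thus $H(u_\eps)$ is bounded in $L^2(0,T;H^1(I))$. By \eqref{eq:A}, $m(u_\eps)$
is bounded in $L^1(0,T;L^\infty(I))$, so $Q_\eps$ is bounded in $L^1$. At some
time $u_\eps$ is bounded independently of $\eps$, and \eqref{eq:chain} gives
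the energy bound. In particular, the densities $v_\eps(t)$ are equi-integrable.

\STEP{2. The bulk.} Helly's theorem and Lemma \ref{le:comp} give the stated
convergences. The bulk part of $\{u_\eps(t)>n\}$ has length at most $C/n$, so
the space-time integral of $m(u_\eps)$ over this set is at most $C/n$. Hence
$\sqrt{m(u_\eps)}\to\sqrt{m(v)}$ in $L^2$ and $Q_\eps\weak J$ in $L^1$ on the
bulk. Test functions that are constant on $I_0$ now yield $\pl_tv+\pl_xJ=0$ and
the weak continuity of $v$.

\STEP{3. The flux through the membrane.} Let $\zeta(y)=(y\vee0)\wedge1$. Since
$E'(\infty)=\infty$, there are Lipschitz functions $0\le\chi_n\le1$ of compact
support with $\chi_n=1$ on $[0,n]$ and $|\chi_n'|\le E''/n$. By
\eqref{eq:reneps} with $\Phi=\zeta\chi_n$,
\[
 \Big|\ddt\int_IX_\eps'\zeta\,\widehat\chi_n(u_\eps)\dd y-k_{\eps,n}\Big|
 \le\frac{g_\eps}n,\qquad k_{\eps,n}:=\int_{I_0}Q_\eps\chi_n(u_\eps)\dd y .
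\]
For fixed $n$, the functions $k_{\eps,n}$ are bounded in $L^2(0,T)$, and we may
assume $k_{\eps,n}\weak k_n$. Let $\nu$ be a weak* limit of the measures
$\|Q_\eps(t)\|_{L^1}\dd t$. Then $|k_n|\dd t\le\nu$, so all $k_n$ are dominated
by the density of the absolutely continuous part of $\nu$. A subsequence of
$(k_n)$ therefore converges weakly in $L^1(0,T)$. Letting $\eps\to0$ and then
$n\to\infty$ identifies its limit as $\kappa$.
\end{proof}

\section{The $\Gamma$-liminf estimate}\label{se:liminf}

The flux into the layer converges only weakly, so it cannot be multiplied by
functions of the traces. We avoid such products by continuing the calibration
into the bulk. The condition $|\pl_r\Phi|\le E''$ makes the resulting bulk term
lower semicontinuous.

\begin{proof}[Proof of Theorem \ref{th:main}(A)]
We pass to a subsequence that realizes the liminf, assumed finite, and for
which Proposition \ref{pr:comp} holds. We may also assume that $g_\eps\dd t$
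converges weakly* to a measure $\mathfrak g$ on $[0,T]$.

Let $(\Phi,B)$ be a calibration. Extend $\Phi$ by $\Phi_-=\Phi(0,\cdot)$ to
$I_-$ and by $\Phi_+=\Phi(1,\cdot)$ to $I_+$. The membrane part of $g_\eps$ is
$b\,\bfM(u_\eps,Q_\eps/b)$. So \eqref{eq:cal2} and \eqref{eq:reneps} give
\begin{equation}\label{eq:low}
 g_\eps\ge N_\eps+\ddt\int_IX_\eps'\widehat\Phi(y,u_\eps)\dd y
 -bB\big(u_\eps(t,0),u_\eps(t,1)\big),
\end{equation}
where
\[
 N_\eps=\sum_\pm\int_{I_\pm}\Big(\frac{Q_\eps^2}{2\mathbb A_\eps m(u_\eps)}
 +\frac{\mathbb A_\eps}2|\pl_yH(u_\eps)|^2
 -Q_\eps\pl_y\Phi_\pm(u_\eps)\Big)\dd y .
\]
On each side write $\Phi_\pm'=\gamma(H)E''$ with a Borel function
$|\gamma|\le1$. Let $\Gamma_1$ and $\Gamma_2$ be primitives of $\gamma$ and
$\sqrt{1-\gamma^2}$. With $z_\eps=H(u_\eps)$, the integrand of $N_\eps$ equals
\[
 \frac1{2\mathbb A_\eps}\Big(\frac{Q_\eps}{\sqrt{m(u_\eps)}}
 -\mathbb A_\eps\pl_y\Gamma_1(z_\eps)\Big)^2
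 +\frac{\mathbb A_\eps}2|\pl_y\Gamma_2(z_\eps)|^2 .
\]
Here $\pl_y\Gamma_i(z_\eps)\weak\pl_y\Gamma_i(H(v))$ in $L^2$. Let $N_0$ be
defined like $N_\eps$ with $(v,J,A_\pm)$. We have $f=J/\sqrt{m(v)}$ where
$m(v)>0$, and elsewhere the integrand of $N_0$ vanishes. Hence
$\liminf\int\vartheta N_\eps\dd t\ge\int\vartheta N_0\dd t$ for all
$0\le\vartheta\in C^1_c({]0,T[})$.

By equi-integrability, the middle term in \eqref{eq:low} converges in the sense
of distributions to
\[
 \ddt\sum_\pm\int_{\DD_\pm}\widehat\Phi_\pm(v)\dd x
 =\sum_\pm\int_{\DD_\pm}J\pl_x\Phi_\pm(v)\dd x
 +\kappa\big(\Phi_+(v_+)-\Phi_-(v_-)\big).
\]
The equality is Lemma \ref{le:ren} for the triples $(v,J,\pm\kappa\delta_0)$.
The last term in \eqref{eq:low} converges by dominated convergence. Thus the
Lebesgue density of $\mathfrak g$ is, almost everywhere, at least
\[
 \sum_\pm\int_{\DD_\pm}\Big(\frac{J^2}{2A_\pm m(v)}
 +\frac{A_\pm}2|\pl_xH(v)|^2\Big)\dd x
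 +\kappa\big(\Phi(1,v_+)-\Phi(0,v_-)\big)-bB(v_-,v_+).
\]
The supremum in Theorem \ref{th:cal} is taken over continuous functions of
$(a,\kappa)$. By Lindel\"of's theorem a countable subfamily has the same
supremum. Taking this supremum and integrating gives
$\mathfrak g([0,T])\ge\mfD_0(v)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:sol}]
Proposition \ref{pr:comp} provides $v$. On each interval $[0,t]$, part (A) and
Proposition \ref{pr:chain} give
\[
 \limsup_{\eps\to0}\calE(v_\eps(t))\le\calE(v^0)-\mfD_0(v|_{[0,t]})
 \le\calE(v(t)).
\]
By weak lower semicontinuity of $\calE$, the energies converge and both
inequalities are equalities.
\end{proof}

\section{The $\Gamma$-limsup estimate}\label{se:limsup}

\subsection{Removing sources}

Let $\omega(s)=2\max_{0\le r\le s/2}(E(0)-E(r))$, which tends to $0$ with $s$.
Convexity gives $E(r)-E(r+w)\le E(0)-E(w)$ for $r,w\ge0$. By Jensen's
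inequality,
\begin{equation}\label{eq:omega}
 \calE(u)-\calE(\tilde u)\le\omega(\|\tilde u-u\|_{L^1})
 \quad\text{if }u\le\tilde u .
\end{equation}
The next lemma removes the negative part of a source. The mass that is no
longer withdrawn is left to diffuse on top of the given curve.

\begin{lemma}\label{le:remove}
Fix $\eps>0$ and $c\in[0,1]$. Let $(u,J,S)$ be a triple on $\overline\DD$ with
values in an interval $[\underline r,\overline r]$ on which $E'$ is bounded.
Then there is a triple $(\tilde u,\tilde J,\tilde S)$ with
\begin{gather*}
 \tilde u(0)=u(0)\vee c,\qquad u\le\tilde u\le\overline r+1,\qquad
 0\le\tilde S\le S^+,\qquad\|\tilde S\|_E\le2\|S\|_E,\\
 \sfD_\eps(\tilde u,\tilde J)\le\sfD_\eps(u,J)+3\|S\|_E
 +\omega\big(\|\tilde u(T)-u(T)\|_{L^1}\big).
\end{gather*}
\end{lemma}

\begin{proof}
The function $F=J+A_\eps\pl_xG(u)$ lies in $L^2$ and vanishes a.e.\ on
$\{m(u)=0\}$. We extend $G$ from $[\underline r,\overline r+1]$ to $\R$ with
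slope $1$. Choose $h\in{]0,1]}$ such that $E'$ varies by at most $1$ on
subintervals of $[\underline r,\overline r+1]$ of length $h$. Put
\[
 \chi(r,s)=\Big(1-\frac{(s-r)^+}h\Big)^+,\qquad
 \chi_1(r,s)=\chi(r,s)\min\Big\{1,\sqrt{m(r\vee s)/m(r)}\Big\},
\]
where the minimum is $1$ if $m(r)=0$. Both functions equal $1$ for $s\le r$ and
$0$ for $s\ge r+h$. We will solve the continuity equation with
\begin{equation}\label{eq:tilde}
 \tilde J=\chi_1(u,\tilde u)F-A_\eps\pl_xG(\tilde u),\qquad
 \tilde S=\chi(u,\tilde u)S^+ .
\end{equation}

\STEP{1. Time discretization.} Let $t_0=0$ and $t_k=(k-\sigma)\tau$ for
$k\ge1$, as long as $t_k\le T$. Let $u^\tau=u^k:=u(t_k)$ on
${]t_{k-1},t_k]}$. By averaging over $\sigma\in{]0,1[}$ and continuity of
translations, we can choose $\sigma=\sigma(\tau)$ such that
$G(u^\tau)-G(u)\to0$ in $L^2(H^1)$ for $\tau\to0$. Let $J^k$ and $S^{\pm,k}$ be
the time averages over ${]t_{k-1},t_k]}$, and let $F^k=J^k+A_\eps\pl_xG(u^k)$.
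Starting from $\tilde u^0=u(0)\vee c$, we seek $\tilde u^k$ with
$G(\tilde u^k)\in H^1$ such that for all $\varphi\in H^1$
\begin{equation}\label{eq:step}
 \int\Big(\frac{\tilde u^k-\tilde u^{k-1}}{t_k-t_{k-1}}\,\varphi
 +A_\eps\pl_xG(\tilde u^k)\varphi'\Big)\dd x
 =\int\chi_1(u^k,\tilde u^k)F^k\varphi'\dd x
 +\int\chi(u^k,\tilde u^k)\varphi\dd S^{+,k}.
\end{equation}
With frozen right-hand side, this is a strictly convex and coercive
minimization problem for $G(\tilde u^k)$. Its solutions are bounded in $H^1$
independently of the frozen function. Schauder's theorem in $C(\overline\DD)$
therefore gives a solution.

The functions $u^k$ satisfy \eqref{eq:step} with right-hand side
$\int F^k\varphi'\dd x+\int\varphi\dd(S^{+,k}-S^{-,k})$. We test the difference
of the two equations with $(G(u^k)-G(\tilde u^k))^+$. Where this function is
positive we have $\chi=\chi_1=1$, so induction gives $\tilde u^k\ge u^k$.
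Testing \eqref{eq:step} with $(G(\tilde u^k)-G(\overline r+1))^+$ gives
$\tilde u^k\le\overline r+1$.

\STEP{2. The limit $\tau\to0$.} Testing with $G(\tilde u^k)$ bounds the step
function $G(\tilde u^\tau)$ in $L^2(H^1)$. Lemma \ref{le:comp} applies with $G$
in place of $H$. So, along a subsequence, $\tilde u^\tau(t)\to\tilde u(t)$ and
$u^\tau(t)\to u(t)$ uniformly for a.a.\ $t$. The function $\chi$ is continuous,
and $\chi_1$ is continuous where $m(r)>0$. Hence we can pass to the limit and
obtain a solution of \eqref{eq:CE} with \eqref{eq:tilde}. The bound on
$\|\tilde S\|_E$ follows from the choice of $h$.

\STEP{3. The action.} For $\tilde F=\chi_1(u,\tilde u)F$ we have
$\tilde F^2/m(\tilde u)\le F^2/m(u)$. Lemma \ref{le:ren} applies to $\tilde u$
with $(m,H)$ replaced by $(1,G)$. We use it for
$\Phi_n(r)=E'(r\vee\frac1n)$, cut off above $\overline r+1$. Expanding
$\tilde F^2$ on $\{\tilde u>1/n\}$ gives
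\[
 \iint_{\tilde u>1/n}\!\Big(\frac{\tilde J^2}{2A_\eps m(\tilde u)}
 +\frac{A_\eps}2|\pl_xH(\tilde u)|^2\Big)
 =\iint_{\tilde u>1/n}\frac{\tilde F^2}{2A_\eps m(\tilde u)}
 -\Big[\int\widehat\Phi_n(\tilde u)\Big]_0^T+\iint\Phi_n(\tilde u)\dd\tilde S .
\]
On $\{\tilde u=0\}$ we have $\tilde J=\tilde F$. Letting $n\to\infty$, we find
that $(\tilde u,\tilde J,\tilde S)$ is a triple with
\[
 \sfD_\eps(\tilde u,\tilde J)\le\iint\frac{F^2}{2A_\eps m(u)}
 -\big[\calE(\tilde u)\big]_0^T+2\|S\|_E .
\]
By \eqref{eq:chain}, the first term on the right is at most
$\sfD_\eps(u,J)+[\calE(u)]_0^T+\|S\|_E$. Since $E$ decreases on $[0,1]$, we
have $\calE(\tilde u(0))\le\calE(u(0))$. Now \eqref{eq:omega} gives the
assertion.
\end{proof}

\subsection{Extending the traces}

The traces $v_\pm$ are rough in time. We continue them into the membrane by a
function that is able to carry any bounded flux.

\begin{lemma}\label{le:ext}
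Let $(u,J,S)$ be a triple on $[0,1]$ with bounded $u$. Assume
$\operatorname{ess\,inf}u>0$ or (V3). Then there is a triple $(U,j,S')$ on
$[0,1]$ with
\[
 U(t,0)=u(t,0)\ \text{ for a.a.\ }t,\qquad
 \int_0^T\!\!\int_0^1\frac{\dd y\dd t}{m(U)}<\infty .
\]
Moreover, $U$ and $E'(U)$ are bounded, and $U$ is bounded away from zero on
$\{y\ge\lambda\}$ for each $\lambda>0$.
\end{lemma}

If $\operatorname{ess\,inf}u>0$, one takes $U=u$. The case (V3) is proved in
Appendix \ref{se:app}.

\subsection{Construction of a recovery sequence}

A \emph{quadruple} $(v,J,\kappa,S)$ consists of $\kappa\in L^1(0,T)$ and two
triples $(v,J,S_\pm\pm\kappa\delta_0)$ on $\overline\DD_\pm$, where
$S=(S_-,S_+)$. A curve with $\mfD_0(v)<\infty$ gives a quadruple with $S=0$. We
associate with a quadruple the measure $\mu$ on ${]0,\infty[}$ defined by
\[
 \int f\dd\mu=\iint_{v>0}f(v)|J\pl_xv|\dd x\dd t
 +\int_0^T\Big|\kappa\int_{v_-}^{v_+}f\dd r\Big|\dd t\qquad\text{for }f\ge0 .
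\]
By Lemma \ref{le:cell}(i) we have $\int E''\dd\mu\le\sfD_0(v,J,\kappa)$.

Let $\phi\ge0$ be nondecreasing with admissible derivative $\phi'$. We apply
Lemma \ref{le:ren} to $\varphi(x)\phi'(r)$. It shows that $\phi(v)$ solves the
equations of a quadruple with the flux $\phi'(v)J$, the membrane flux
$\kappa_\phi=\kappa\min\{\phi'(v_-),\phi'(v_+)\}$, and the source
\begin{equation}\label{eq:phi}
 \phi'(v)S+S_\phi,\qquad
 S_\phi=J\pl_x\phi'(v)\pm\big(\phi'(v_\pm)\kappa-\kappa_\phi\big)\delta_0,\qquad
 \|S_\phi\|\le\int|\phi''|\dd\mu .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}(B)]
We use (V2) and (V3) only if $E'(0)$ is finite. Step I creates a mass deficit
of order $\theta$. In Steps II to IV, $\theta$ is fixed. There we call a
modification \emph{negligible} if the following quantities can be made
arbitrarily small: the increase of the action, of $\|S\|$, and of $\|S\|_E$,
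and the change of $v$ in $L^1([0,T]\times\DD)$ and of $\int v(0)\dd x$.

\STEP{I. Reducing the mass.} We choose $\psi$ with admissible derivative such
that $\psi=0$ for large $r$ and
\[
 \int|\psi''|\dd\mu\le\tfrac1{20},\qquad\int_\DD\psi(v(0))\dd x\ge\tfrac14 .
\]
Near $r=0$ we require $\psi=0$ if (V1) holds or $\operatorname{ess\,inf}v>0$.
Otherwise we require $\psi=r-\frac14$ under (V2) and $\psi=r$ under (V3).

To construct $\psi$, take $\psi'=1$ on $[r_1,r_2]$ with $r_1\le\frac14$ and
$r_2$ large. Since $E'(\infty)=\infty$, we can continue $\psi\ge0$ beyond $r_2$
until it vanishes identically, with $|\psi''|\le E''/n$ for any given $n$.
Under (V1) we let $\psi'$ rise from $0$ to $1$ on ${]0,r_1[}$ with the same
bound. If $\operatorname{ess\,inf}v>0$, we let it rise below this value, where
$\mu$ vanishes. In the other cases $r_1=0$. Then $\psi\ge r-\frac14$ on
$[0,r_2]$, and both inequalities hold for large $r_2$ and $n$.

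We apply \eqref{eq:phi} to $\phi=\mathrm{id}-\theta\psi$. For $\theta\to0$ we
have $\phi'\to1$ uniformly. By the choice of $\psi$ near $0$, we also have
uniformly in $r$
\[
 m(r)\le(1+o(1))\,m(\phi(r)),\qquad H'(\phi(r))\le(1+o(1))\,H'(r).
\]
Applying $\phi$ also to the profiles in \eqref{eq:cell}, we see that the action
grows at most by a factor $1+o(1)$.

Moreover, $\|S_\phi\|_E\le C\theta$. For the bulk part this holds because
$\psi''$ has compact support in ${]0,\infty[}$. The point sources are bounded
by $C\theta|\kappa|$. They vanish unless the interval between $v_-$ and $v_+$
meets the support of $\psi''$, and in that case
$|E'(\phi(v_\pm))|\le C+|\int_{v_-}^{v_+}E''\dd r|$. So the new quadruple,
denoted by the same letters, satisfies
\begin{equation}\label{eq:deficit}
 1-C\theta\le\int_\DD v(0)\dd x\le1-\frac\theta4,\qquad
 \|S\|\le\frac\theta{20},\qquad\|S\|_E\le C\theta .
\end{equation}
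Under (V2) it is bounded away from zero.

\STEP{II. Truncation.} Let $\mu$ belong to the new quadruple, and let $\nu$ be
the image of the finite measure $E''\mu$ under $|E'|$. The derivative
$\nu'(L)=\lim_{h\searrow0}\nu([L,L+h])/h$ exists a.e.\ and is integrable. Hence
there are arbitrarily large $L$ for which $L\nu'(L)$ is arbitrarily small. For
such an $L$ we apply \eqref{eq:phi} with
\[
 \phi(1)=1,\qquad\phi'(r)=\Big(1-\frac{(|E'(r)|-L)^+}h\Big)^+ .
\]
Then $|E'(\phi(r))|\le\min\{|E'(r)|,L+h\}$. So the norms of the old source do
not increase, and $\limsup_{h\to0}\|S_\phi\|_E\le(1+L)\nu'(L)$.

For $h\to0$ we have $\phi(r)-r\to0$ uniformly on $\{\phi'\ne0\}$, so the bulk
action grows at most by a factor $1+o(1)$. The same holds for the membrane term
at times with $\kappa_\phi=0$, by the formula for $M(a,0)$. At the other times
both traces lie in $\{\phi'\ne0\}$ and $|\kappa_\phi|\le|\kappa|$, so Lemma
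\ref{le:cell} applies. Taking $L$ large and then $h$ small, the modification is
negligible.

From now on $v$ takes values in a compact interval $K$ on which $E'$ is
bounded. Either $\min K>0$ or (V3) holds.

\STEP{III. From $M$ to $\olM$.} We may change $\kappa$ by a function that is
small in $L^1$, putting the difference into the source. So we may truncate
$\kappa$ and assume that it is bounded. Under (V3) we have $M=\olM$.

Let $\min K>0$. We approximate $(v_\pm,\kappa)$ in $L^1$ by uniformly bounded
step functions $(v'_\pm,\kappa')$. On each step we alternate rapidly between two
fluxes that almost realize the convex hull. By Lemma \ref{le:cell}(ii), for any
$\eta>0$ this yields uniformly bounded $\kappa_n$ that converge weakly* to
$\kappa'$, with $\|\kappa'-\kappa\|_{L^1}\le\eta$ and
\[
 \limsup_{n\to\infty}\int_0^T\olM(v_-,v_+,\kappa_n/b)\dd t
 \le\int_0^TM(v_-,v_+,\kappa/b)\dd t+\eta .
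\]
The functions $W_n(t)=\int_0^t(\kappa_n-\kappa')\dd s$ tend to $0$ uniformly.
Let $\rho$ be a smooth probability density with support in ${]0,\lambda[}$. On
$\DD_\pm$ we replace $(v,J)$ by
\[
 v\pm W_n\rho(|x|),\qquad J+(\kappa_n-\kappa')\int_{|x|}^1\rho\dd s .
\]
This changes the membrane flux from $\kappa'$ to $\kappa_n$ and keeps the
traces and the source. Since $\min K>0$, the bulk action increases by at most
$C\lambda^{1/2}+o(1)$ for $n\to\infty$.

In both cases we finally approximate the membrane flux by a continuous function
with the same bound. After negligible modifications, $\kappa$ is thus
continuous and the action is computed with $\olM$ in place of $M$.

\STEP{IV. Filling the membrane.} Given $\eta>0$, we construct a triple
$(w,j,S')$ on $I_0$ such that $w$ and $E'(w)$ are bounded and
\begin{equation}\label{eq:fill}
 w(t,0)=v_-,\quad w(t,1)=v_+,\quad
 \int_0^T\bfM(w,\kappa/b)\dd t\le\int_0^T\olM(v_-,v_+,\kappa/b)\dd t+\eta .
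\end{equation}
Let $(U,j_U,S_U)$ be given by Lemma \ref{le:ext} for $v(t,-y)$. Let $U^\tau$ be
a mollification in time of $U$, reflected at $0$ and $T$. Let $\zeta$ be a
cut-off function with $\zeta=1$ on $[0,\lambda]$ and $\zeta(2\lambda)=0$. On
$[0,2\lambda]$ we set
\[
 w=\zeta U+(1-\zeta)U^\tau,\qquad j=\zeta j_U,\qquad
 S'=\zeta S_U+\zeta'j_U+(1-\zeta)\pl_tU^\tau .
\]
We proceed symmetrically on $[1-2\lambda,1]$. On $[\lambda,2\lambda]$ the
function $U$ lies between positive constants, and $U^\tau\to U$ in $L^2(H^1)$.
Let $\tau\to0$ and then $\lambda\to0$. Since $\kappa$ is bounded and
$1/m(U)\in L^1$, the contribution of the two outer intervals to
$\int\bfM(w,\kappa/b)\dd t$ tends to $0$. The values $c_-=w(\cdot,2\lambda)$
and $c_+=w(\cdot,1-2\lambda)$ are smooth and positive, and they converge to
$v_\pm$ in measure. Hence
$\int\olM(c_-,c_+,\kappa/b)\dd t\to\int\olM(v_-,v_+,\kappa/b)\dd t$.

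It remains to connect $c_-$ and $c_+$. For each $t_0$ choose an almost optimal
profile for the data $(c_\pm,\kappa/b)(t_0)$. By \eqref{eq:record} below we may
take it positive. Adding a small affine function to its image under $H$, we
obtain almost optimal profiles for all $t$ near $t_0$. We cover $[0,T]$ by
finitely many such intervals and interpolate the images under $H$ linearly over
very short times. The resulting family lies between positive constants and is
Lipschitz in $t$. We compress it to $[2\lambda,1-2\lambda]$, which costs at
most a factor $(1-4\lambda)^{-1}$, and set $j=0$ and $S'=\pl_tw$ there. This
proves \eqref{eq:fill}.

On $I_-$, $I_0$, and $I_+$ we now take the densities and fluxes
\[
 (v,J),\qquad(w,\kappa+\eps j),\qquad(v,(1-\eps)J),
\]
respectively. They solve $X_\eps'\pl_tu+\pl_yQ=S_\eps$ with
\[
 S_\eps=S_-+\eps S'+(1-\eps)S_+-\eps\kappa\delta_1 .
\]
Transforming back by $X_\eps$ gives a triple $(u,J_u,S_u)$ on $\overline\DD$.
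For $\eps\to0$ its action converges to the bulk action plus
$b\int\bfM(w,\kappa/b)\dd t$. For small $\eta$ and all small $\eps$, this
modification is negligible.

\STEP{V. Removing the source.} By \eqref{eq:deficit} we can arrange
\[
 1-C\theta\le\int_\DD u(0)\dd x\le1-\frac\theta5,\qquad
 \|S_u\|\le\frac\theta{10},\qquad\|S_u\|_E\le C\theta .
\]
Lemma \ref{le:remove} with $c=0$ gives $\tilde u\ge u$ with a nonnegative
source and $\int\tilde u(T)\dd x<1$. Choose $c\le\frac12$ with
$\int\tilde u(T)\vee c\dd x=1$. After reversing time the source is nonpositive,
so a second application of the lemma removes it completely.

Reversing time again, we obtain a curve $v_\eps\ge\tilde u\ge u$ in
$\mathcal P(\DD)$ without source. It satisfies
\[
 \|v_\eps(t)-u(t)\|_{L^1}=1-\int_\DD u(t)\dd x\le C\theta,\qquad
 \mfD_\eps(v_\eps)\le\sfD_\eps(u,J_u)+C\theta+2\omega(C\theta).
\]
A diagonal choice $\theta=\theta(\eps)\to0$ gives convergence in $L^1$ to the
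original curve $v$, together with $\limsup\mfD_\eps(v_\eps)\le\mfD_0(v)$. Part
(A) and Proposition \ref{pr:comp} give the remaining assertions.
\end{proof}

\section{The cell problem and its calibrations}\label{se:cell}

There are $r_n\searrow0$ with $\rho_n^2:=m(r_n)/\max_{[0,r_n]}m\to1$. Indeed,
if $m(0)>0$ any sequence will do, and otherwise we take maximum points of $m$
on $[0,1/n]$. Every profile satisfies
\begin{equation}\label{eq:record}
 \rho_n^2\,m(u)\le m(u\vee r_n),\qquad|\pl_yH(u\vee r_n)|\le|\pl_yH(u)| .
\end{equation}
So, for positive boundary values, it suffices to use positive profiles in
\eqref{eq:cell}.

\subsection{Elementary properties}\label{su:elem}

\begin{proof}[Proof of Lemma \ref{le:cell}]
The statements in (i) follow from the definition and the inequalities of Jensen
and Young. Equality is attained by the profile for which $G(u)$ is affine.

For (ii), consider a monotone ramp from $r\in K$ to $r'\in K$ with
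$|\pl_yG(u)|=k$. It has length $|G(r)-G(r')|/k$ and costs
$\frac{\kappa^2+k^2}{2k}|E'(r)-E'(r')|$. Hence $\olM$ is finite.

If $u$ has boundary values $a\in K^2$, then \eqref{eq:A} gives
$\max m(u)\le C(1+\bfM(u,\kappa))$, and therefore
$|\kappa|\le C(1+\bfM(u,\kappa))$. We compress $u$ slightly and attach ramps
with $k=1+|\kappa|$ that lead to $a'_\pm$. This proves the estimate in (ii).

Continuity in $\kappa\ne0$ follows from (i). At $\kappa=0$ it follows for
positive $a$ from the profile with affine $H(u)$, and then for all $a$ from the
estimate just proved. All these properties pass to the convex hull.
\end{proof}

\subsection{Construction of calibrations}

The integrand in \eqref{eq:cal} is given by the Lorentzian metric
$m\,\mathrm d\xi^2-\mathrm dH^2$. Small fluxes correspond to spacelike
geodesics and large fluxes to timelike ones. In the second case we follow the
classical Hamilton--Jacobi method and use a value function as calibration.

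\begin{proof}[Proof of Theorem \ref{th:cal}]
By \eqref{eq:cal2}, each calibration gives an affine minorant of
$\olM(a,\cdot)$. So the supremum is at most $M(a,\kappa)$.

For the converse we may assume $\kappa\ge0$ and $a_-\le a_+$ by symmetry. In
Steps 1 to 3 let $a_\pm>0$. There we construct pairs $(\Phi,B)$ with all
properties of a calibration, except that $\Phi$ is only locally Lipschitz for
$r>0$, need not be constant in $r$ near $0$, and satisfies \eqref{eq:cal} only
for positive profiles. Put
\[
 \kappa_*=G(a_+)-G(a_-),\qquad\delta_*=E'(a_+)-E'(a_-).
\]

\STEP{1. Small fluxes.} Let $\kappa<\kappa_*$. There is $k>0$ such that
$n:=(\kappa^2+k^2m)^{1/2}$ satisfies $\int_{a_-}^{a_+}G'/n\dd r=1$. Define
$\Phi(r)$ and $\Psi(r)$ by $\Phi'=\kappa E''/n$ and $\Psi'=kG'/n$ on
$[a_-,a_+]$, and let them be constant outside. Then $|\Phi'|\le E''$ and
$m\Phi'^2+\Psi'^2\le H'^2$. By Jensen's inequality, \eqref{eq:cal} holds with
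$B(r,s)=-\frac12(\Psi(s)-\Psi(r))^2$.

The solution of $\pl_yG(u)=n(u)$ with $u(0)=a_-$ satisfies $u(1)=a_+$,
$m(u)\pl_y\Phi(u)=\kappa$, and $\pl_y\Psi(u)=k$. For this profile
\eqref{eq:cal2} with $Q=\kappa$ is an equality. Hence
$\kappa(\Phi(a_+)-\Phi(a_-))-B(a)\ge\olM(a,\kappa)$.

\STEP{2. A value function.} Fix $k>0$. For a positive profile let
\[
 L(u)=\Big(\frac{|\pl_yH(u)|^2+2k}{m(u)}\Big)^{1/2}
 =\Big(|\pl_yE'(u)|^2+\frac{2k}{m(u)}\Big)^{1/2}.
\]
For $y\in{]0,1]}$ and $r>0$ we set
\[
 \Theta(y,r)=\inf\Big\{\int_0^yL(u)\dd s\ \Big|\ u\text{ is a positive profile},\
 u(0)=a_-,\ u(y)=r\Big\}.
\]
Compressing a profile decreases the integral, so $\Theta$ is nondecreasing in
$y$. Its limit at $y=0$ is $\Theta(0,r):=|E'(r)-E'(a_-)|$. Appending a constant
piece shows $0\le\pl_y\Theta\le(2k/m(r))^{1/2}$. Appending an arbitrarily short
monotone piece shows $|\pl_r\Theta|\le E''$.

Along any positive profile and for $y<y'$ it follows that
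\[
 -\int_y^{y'}|\pl_sE'(u)|\dd s\le\Theta(y',u(y'))-\Theta(y,u(y))
 \le\int_y^{y'}L(u)\dd s .
\]
Thus $m(u)|\pl_y[\Theta(y,u)]|^2\le|\pl_yH(u)|^2+2k$. For every $\delta\ge0$,
the function $\Phi=\Theta\wedge\delta$ therefore satisfies \eqref{eq:cal} with
$B\equiv k$. We have $\Phi(0,a_-)=0$, and $\Phi=\delta$ for large $r$ because
$E'(\infty)=\infty$.

\STEP{3. Large fluxes.} Let
$M^*(\delta)=\sup_{\lambda\in\R}(\lambda\delta-\olM(a,\lambda))$. By Lemma
\ref{le:cell}(i), $M^*(\delta_*)=0$ and
$M^*(\delta)\ge\kappa_*(\delta-\delta_*)$. For $\kappa\ge\kappa_*$ this implies
\[
 M(a,\kappa)=\sup_{\delta\ge\delta_*}\big(\kappa\delta-M^*(\delta)\big),\qquad
 M^*(\delta)\ge0\ \text{ for }\delta\ge\delta_* .
\]
In view of Step 2 it suffices to prove
\begin{equation}\label{eq:claim}
 \Theta(1,a_+)\ge\delta\quad\text{if }\delta\ge\delta_*\text{ and }k>M^*(\delta).
\end{equation}

Let $u$ be a positive profile from $a_-$ to $a_+$. We traverse the same path
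with a different speed. For $\lambda\ge\lambda_0:=(2k\max m(u))^{1/2}$ put
\[
 c_\lambda=\Big(\frac{\lambda^2}{m(u)}-2k\Big)^{1/2},\qquad
 \ell(\lambda)=\int_0^1\frac{|\pl_yH(u)|}{c_\lambda}\dd y .
\]
The function $\ell$ is continuous on ${]\lambda_0,\infty[}$. It tends to $0$ at
infinity and to $\ell(\lambda_0)\le\infty$ at $\lambda_0$. If
$\ell(\lambda_0)>1$ we choose $\lambda$ with $\ell(\lambda)=1$, and otherwise
$\lambda=\lambda_0$.

We reparametrize $u$ such that $H(u)$ moves with speed $c_\lambda$. In the
second case we insert a constant piece of length $1-\ell(\lambda_0)$ at a
maximum point of $m(u)$. The new profile $\tilde u$ on $[0,1]$ has the same
boundary values and satisfies
$|\pl_yH(\tilde u)|^2=\lambda^2/m(\tilde u)-2k$. Hence
\[
 \bfM(\tilde u,\lambda)=k+\int_0^1|\pl_yH(\tilde u)|^2\dd y
 =k+\int_0^1c_\lambda|\pl_yH(u)|\dd y .
\]
The Cauchy--Schwarz inequality in $\R^2$ gives
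\[
 c_\lambda|\pl_yH(u)|+2k\le(c_\lambda^2+2k)^{1/2}\big(|\pl_yH(u)|^2+2k\big)^{1/2}
 =\lambda L(u).
\]
Since $k>M^*(\delta)$, we conclude
\[
 \lambda\delta-k<\olM(a,\lambda)\le\bfM(\tilde u,\lambda)
 \le\lambda\int_0^1L(u)\dd y-k .
\]
As $\lambda>0$ and $u$ was arbitrary, \eqref{eq:claim} follows.

\STEP{4. Density zero.} Now let $a$ be general and set $a^n_\pm=a_\pm\vee r_n$.
Let $(\Phi,B)$ be one of the pairs constructed above for $a^n$. By
\eqref{eq:record}, the functions $\rho_n\Phi(y,r\vee r_n)$ and
$B(r\vee r_n,s\vee r_n)$ form a calibration. So the supremum in the theorem is
at least $M(a^n,\rho_n\kappa)\ge\rho_n^2M(a^n,\kappa)$. By Lemma \ref{le:cell},
this tends to $M(a,\kappa)$ if $\kappa=0$ or if $E'(a_\pm)$ are finite.

In the remaining case $\kappa>0$, $a_-=0$, and $E'(0)=-\infty$. Since $H(0)$ is
finite, we have $m(0)=0$. Fix $r,\delta>0$ and let $n$ be so large that
$E'(r)-E'(r_n)\ge\delta$. A profile starting at $r_n$ either reaches the level
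$r$ or stays below it. In both cases Young's inequality bounds its cost from
below by $\delta|\kappa|-\frac12\delta^2\max_{[0,r]}m$. This bound is convex in
$\kappa$, so it also holds for $M(a^n,\kappa)$. Letting $n\to\infty$, $r\to0$,
and $\delta\to\infty$ in this order shows that the supremum is infinite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:add}]
Steps 1 to 3 use \eqref{eq:A} only to make $\Phi$ constant for large $r$, which
is not needed here. The condition on the mean flux implies $u(T)=u(0)$. Since
$Q$ is Lipschitz in $y$, an integration by parts gives
\[
 \int_0^T\!\!\int_0^1Q\,\pl_y[\Phi(y,u)]\dd y\dd t
 =T\kappa\big(\Phi(1,a_+)-\Phi(0,a_-)\big).
\]
We integrate \eqref{eq:cal2} in time and take the supremum over $(\Phi,B)$.
\end{proof}

\appendix
\section{Appendix: extension of traces that may vanish}\label{se:app}

We prove Lemma \ref{le:ext} under (V3) by a construction of Whitney type. Let
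\[
 q=p-1+\beta/2,\qquad\alpha=p-1+\beta .
\]
Since $p>1$, we have $\beta<\alpha<2q$. On bounded sets, $m(r)$ and $H'(r)$ are
comparable to $r^\beta$ and $r^{q-1}$. The norms $\|\cdot\|_1$ and
$\|\cdot\|_2$ refer to the time interval.

\subsection{A regular majorant in time}

\begin{lemma}\label{le:ode}
Let $y>0$. Let $w\ge0$ be such that $w^p$ is absolutely continuous with
\[
 y\ddt w^p=y^{-1/2}w^q\varphi+\sigma,\qquad\varphi\in L^2(0,T),\quad
 \sigma\in L^1(0,T).
\]
Then there is $V\ge w$ such that $V^p$ is absolutely continuous,
$y\ddt V^p=y^{-1/2}V^q\psi$, and $d=y^{-1/2}(V^q-w^q)$ satisfies
\[
 \|d\|_2^2\le4\|\sigma\|_1,\qquad|\psi|\le|\varphi|+d .
\]
\end{lemma}

\begin{proof}
Solve $y\dot Z=\sigma^--d_1^2$ with $Z(0)=0$, where $w_1^p=w^p+Z^+$ and
$d_1=y^{-1/2}(w_1^q-w^q)$. Then $0\le yZ\le\|\sigma\|_1$, so the solution
exists on $[0,T]$ and $\|d_1\|_2^2\le\|\sigma\|_1$. Since
$d_1\le y^{-1/2}w_1^q$, we obtain
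\[
 y\ddt w_1^p=y^{-1/2}w_1^q\varphi_1+\sigma^+\quad\text{with }
 |\varphi_1|\le|\varphi|+d_1 .
\]
The same construction backward from $t=T$ removes $\sigma^+$.
\end{proof}

\subsection{Proof of Lemma \ref{le:ext}}

Let $u\le\overline r$. Fix $\gamma\in{]1/p,1[}$, let $R$ be large, and set
$y_k=R^{-k}$. Constants $C$ do not depend on $R$, while constants $C_R$ may.

\STEP{1. Local averages.} Let $\rho\in C^1_c({]\frac12,1[})$ be a probability
density and $u_k(t)=\int\rho(z)u(t,y_kz)\dd z$. Let $s_k(t)$ and $f_k(t)$ be
the $L^2$ norms of $\pl_yu^q$ and $u^{-\beta/2}J$ on ${]y_{k+2},y_k[}$, and let
$S_k(t)$ be the mass of $|S(t)|$ there. The numbers
$D_k=\|s_k\|_2^2+\|f_k\|_2^2+\|S_k\|_1$ are summable, and
\begin{equation}\label{eq:uk}
 |u_k^q-u_{k+1}^q|\le y_k^{1/2}s_k .
\end{equation}
Let $u_*$ be the maximum of $u(t)$ on $[y_k/2,y_k]$. By \eqref{eq:CE},
\[
 y_k|\dot u_k|\le Cy_k^{-1/2}u_*^{\beta/2}f_k+CS_k .
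\]
If $u_*\le2u_k$, then $u_k^{p-1}u_*^{\beta/2}\le Cu_k^q$. Otherwise
$u_k^{p-1}u_*^{\beta/2}\le u_*^q\le Cy_k^{1/2}s_k$. Hence
\[
 y_k\ddt u_k^p=y_k^{-1/2}u_k^q\varphi_k+\sigma_k\quad\text{with }
 \|\varphi_k\|_2^2+\|\sigma_k\|_1\le CD_k .
\]

\STEP{2. From small to large scales.} Fix $n$ and set $V_{n+1}=0$. For
$k=n,\dots,1$ let $V_k$ and $\psi_k$ be given by Lemma \ref{le:ode} for
\[
 y=y_k,\qquad w=w_k:=u_k\vee R^{-\gamma}V_{k+1}.
\]
Where $w_k=u_k$ we use $(\varphi,\sigma)=(\varphi_k,\sigma_k)$. Elsewhere we
use $\varphi=0$ and $\sigma=y_k\ddt w_k^p$. Put
$d_k=y_k^{-1/2}(V_k^q-u_k^q)$ and $e_k=\|d_k\|_2^2+\|\psi_k\|_2^2$. Then
$e_n\le CD_n$.

Let $k<n$. On $\{w_k>u_k\}$ we have, for $R^{\gamma q}\ge2$ and by
\eqref{eq:uk},
\[
 V_{k+1}^q\le2(V_{k+1}^q-u_k^q)\le2y_{k+1}^{1/2}\big(d_{k+1}+R^{1/2}s_k\big).
\]
On this set it follows that
\[
 |\sigma|\le2R^{1-\gamma p}\big(d_{k+1}+R^{1/2}s_k\big)|\psi_{k+1}|,\qquad
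 y_k^{-1/2}(w_k^q-u_k^q)\le R^{-1/2}d_{k+1}+s_k .
\]
Lemma \ref{le:ode} now yields
$e_k\le C_RD_k+C(R^{1-\gamma p}+R^{-1})e_{k+1}$. Since $\gamma p>1$, the last
factor is at most $1/2$ for large $R$. So $\sum_ke_k$ is bounded independently
of $n$. By construction $V_{k+1}\le R^\gamma V_k$.

\STEP{3. From large to small scales.} Define $U_0=\overline r$ and
\[
 U_{k+1}=(V_{k+1}\wedge\overline r)\vee R^{-1/\alpha}U_k\quad\text{for }k<n .
\]
Then
\begin{equation}\label{eq:cone}
 u_k\vee\overline r\,y_k^{1/\alpha}\le U_k\le\overline r,\qquad
 R^{-1/\alpha}\le U_{k+1}/U_k\le R^\gamma .
\end{equation}
The functions $\hat d_k=y_k^{-1/2}(U_k^q-u_k^q)$ and
$\hat\psi_k=y_k^{3/2}U_k^{-\beta/2}|\dot U_k|$ satisfy
\[
 \hat d_{k+1}\le d_{k+1}\vee R^{\frac12-\frac q\alpha}(\hat d_k+s_k),\qquad
 \hat\psi_{k+1}\le|\psi_{k+1}|\vee R^{-\frac32+\frac{\beta-2}{2\alpha}}\hat\psi_k .
\]
Both exponents are negative because $\beta<\alpha<2q$. Therefore
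\begin{equation}\label{eq:sum}
 \sum_k\big(\|\hat d_k\|_2^2+\|\hat\psi_k\|_2^2\big)\le C_R
\end{equation}
independently of $n$. For fixed $k$, the functions $U_k$ are thus bounded in
$H^1(0,T)$. A diagonal subsequence $n\to\infty$ gives functions $U_k$ for all
$k\ge0$ that satisfy \eqref{eq:cone} and \eqref{eq:sum}.

\STEP{4. Interpolation.} Choose a smooth function $N$ on $[1/R,1]$ with
$N(z)=z$ near $1/R$, $N=0$ near $1$, and $-4/R\le N'\le1$. For
$y\in[y_{k+1},y_k]$ we set
\[
 P(t,y)=yU_k+y_kN(y/y_k)(U_{k+1}-U_k),\qquad U=\pl_yP,\qquad j=-\pl_tP .
\]
Both $P$ and $U$ are continuous across the points $y_k$. Moreover, $P(t,0)=0$
and $P(t,1)=\overline r$. For $4R^{\gamma-1}\le\frac12$, \eqref{eq:cone} gives
$U_k/2\le U\le2\overline r$ wherever $N'\le0$. Elsewhere $U$ is a convex
combination of $U_k$ and $U_{k+1}$. So $U$, $U_k$, and $U_{k+1}$ are comparable
on $[y_{k+1},y_k]$. With \eqref{eq:uk} we obtain
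\[
 \int_{y_{k+1}}^{y_k}\Big(\frac{j^2}{m(U)}+|\pl_yH(U)|^2\Big)\dd y
 \le C_R\big(\hat\psi_k^2+\hat\psi_{k+1}^2+\hat d_k^2+\hat d_{k+1}^2+s_k^2\big).
\]
By \eqref{eq:sum}, $(U,j,0)$ is a triple on $[0,1]$. For a.a.\ $t$ we have
$U(t,y_k)^q=u_k^q+y_k^{1/2}\hat d_k\to u(t,0)^q$, so the traces agree. Finally,
$U\ge cy^{1/\alpha}$ and $\beta<\alpha$ imply $1/m(U)\in L^1$. \qed

\end{document}
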